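# A Short Proof of the SINR Approximation for RZF over Double Scattering Channels with MMSE Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the deterministic approximation, due to Nadeem, Kammoun, Debbah and Alouini, of the signal-to-interference-plus-noise ratio (SINR) of regularized zero-forcing (RZF) over double scattering channels with minimum-mean-square-error (MMSE) estimation. The received power and the power normalization are derivatives of a single resolvent with respect to weights placed on the users. One leave-one-out lemma, applied twice, and one contraction argument therefore suffice. The proof also shows that one term of the original formula must be corrected. The correction vanishes for multi-keyhole channels, but an explicit example with correlated antennas shows that the theorem is false without it. We prove the corrected theorem under the original assumptions, with error $O(N^{-1/4})$ for $N$ antennas.

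## I. Introduction

The performance of large-scale multiple-input multiple-output (MIMO) systems is often predicted through deterministic equivalents, which depend only on the channel statistics. These are harder to obtain when scattering is limited. In the double scattering model [2], the channel is a product of Gaussian factors, and users who share scatterers have dependent channels. The authors in [1] treat RZF precoding with estimated channels in this model. Their main result, [1, Theorem 3], is a deterministic equivalent of the SINR, and it is the subject of this paper.

### A. Related Literature

The authors in [3] analyze RZF over correlated Rayleigh channels. For double scattering channels, the authors in [4] remove the Gaussian factors one at a time, by conditioning. Later works study maximum ratio transmission [5] and the fluctuations of the mutual information [6]. We know of no proof of the RZF result other than that in [1].

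That proof follows [4]. It invokes the deterministic equivalent theorem of [7] for each Gaussian factor, controls the resulting random fixed points for large regularization, and extends the range by Vitali's theorem. It then expands traces with two resolvents term by term, first in the users and then in the scatterers.

The tools used here are known. The leave-one-out comparison of resolvents goes back at least to [8]; a recent quantitative treatment for independent columns is [9]. The order of conditioning is that of [1], [4]. Differentiating a deterministic equivalent is a standard device [3], [9], [10], and it is used in [1, Lemma 3] for an auxiliary trace. The fixed point argument uses the interference functions of [11] in logarithmic coordinates, as in [12].

### B. Main Contributions

We simplify the proof in two ways. First, we differentiate with respect to the user weights, which leaves the form of the model unchanged. No expression with two resolvents is ever expanded. Second, we use expectations as the coefficients of the intermediate resolvent. No random fixed point appears, and neither an earlier deterministic equivalent theorem nor analytic continuation is needed.

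The formula of [1, Theorem 3] cannot be proved as printed, because it is false in general (Section IV). We prove the corrected statement in the same generality and compute its difference from the printed one. We also recover [1, Theorems 1 and 2], whose formulas need no correction. Throughout, [1] refers to the arXiv text.

### C. Outline and Notation

Section II recalls the model, Section III states the results, Section IV gives the counterexample, and Section V concludes. Appendices A–E contain the whole proof. Appendix F translates the formulas of [1] into our notation.

We write $\langle X\rangle=K^{-1}\operatorname{tr}X$, where $K$ is the number of users, and $\|X\|$ for the spectral norm. The positive constants $C$ and $\epsilon$ may change from line to line. All estimates hold for large $N$, uniformly in the user and scatterer indices, the power allocation and the parameter $t$ introduced below.

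A random matrix or scalar $X$ is *tame* if $\mathbb E\|X\|^n\le C_n$ for every $n$. We write $\xi=O_*(b_N)$ if $\xi/b_N$ is tame, and $\xi\simeq\xi'$ if $\xi-\xi'=O_*(N^{-1/2})$. By the Hölder and Minkowski inequalities, $\simeq$ is preserved by multiplication by tame scalars and by sums $K^{-1}\sum$ of $O(N)$ terms. A quantity that is $O_*(N^{-1/4})$ tends to zero in mean and, by the Borel–Cantelli lemma, almost surely.

## II. System Model

### A. Transmission Model

A base station with $N$ antennas serves $K$ single-antenna users in $G$ groups. Group $g$ has $K_g=c_gK$ users. User $k$ of group $g$ has channel $\mathbf h_{k,g}\in\mathbb C^N$ and power $p_{k,g}\ge0$. The ratio of the total transmit power to the noise variance is $\rho>0$.

### B. Double Scattering Channel Model

Group $g$ has $S_g$ scatterers and positive semidefinite correlation matrices $R_g\in\mathbb C^{N\times N}$ and $\bar S_g=\operatorname{diag}(\bar s_{g,1},\dots,\bar s_{g,S_g})$. Taking $\bar S_g$ diagonal loses no generality, by unitary invariance. The channels are

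$$
\mathbf h_{k,g}=Z_g\mathbf w_{k,g},\qquad Z_g=S_g^{-1/2}R_g^{1/2}W_g\bar S_g^{1/2},\tag{1}
$$

where all entries of the $W_g\in\mathbb C^{N\times S_g}$ and $\mathbf w_{k,g}\in\mathbb C^{S_g}$ are independent $\mathcal{CN}(0,1)$. Put $\sigma_{gj}=K\bar s_{g,j}/S_g$ and $d_g=K^{-1}\sum_j\sigma_{gj}$, so that $\mathbb E\,\mathbf h_{k,g}\mathbf h_{k,g}^H=d_gR_g$.

### C. Channel Estimation

Let $\tau=1/\rho_{tr}$, where $\rho_{tr}>0$ is the training signal-to-noise ratio, and let $\mathbf n_{k,g}\sim\mathcal{CN}(0,I_N)$ be independent training noise. The linear MMSE estimate is

$$
\hat{\mathbf h}_{k,g}=F_g(\mathbf h_{k,g}+\sqrt\tau\,\mathbf n_{k,g}),\qquad F_g=d_gR_g(d_gR_g+\tau I)^{-1}.\tag{2}
$$

The matrix $F_g$ commutes with $R_g$, and $0\preceq F_g\preceq I$. Define

$$
A_g=F_g^2R_g,\quad B_g=\tau F_g^2,\quad \Phi_g=F_gZ_gZ_g^HF_g+B_g,\quad M_g=\frac1K\sum_k\hat{\mathbf h}_{k,g}\hat{\mathbf h}_{k,g}^H.\tag{3}
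$$

### D. Achievable Rates

The RZF precoding vectors are a common multiple of $\hat V\hat{\mathbf h}_{k,g}$, where $\hat V=K^{-1}(\alpha I+\sum_gM_g)^{-1}$ and $\alpha>0$. As in [1], the achievable rate is $\log(1+\gamma_{k,g})$, with

$$
\gamma_{k,g}=\frac{p_{k,g}\,|\mathbb E\,\mathbf h_{k,g}^H\hat V\hat{\mathbf h}_{k,g}|^2}{\mathcal I_{k,g}+p_{k,g}\operatorname{var}(\mathbf h_{k,g}^H\hat V\hat{\mathbf h}_{k,g})+\Theta/\rho},\tag{4}
$$

$$
\mathcal I_{k,g}=\sum_{(l,i)\ne(k,g)}p_{l,i}\,\mathbb E|\mathbf h_{k,g}^H\hat V\hat{\mathbf h}_{l,i}|^2,\qquad \Theta=\sum_{l,i}p_{l,i}\,\mathbb E\|\hat V\hat{\mathbf h}_{l,i}\|^2 .
$$

Scaling all the powers leaves (4) unchanged, so we take $\sum_{k,g}p_{k,g}=K$. The group means $\bar p_g=K_g^{-1}\sum_kp_{k,g}$ then satisfy $\bar p_g\le1/c_g$ and $\max_g\bar p_g\ge1$.

## III. Main Results

The parameters $G,\alpha,\rho,\tau$ are fixed. As $N\to\infty$, we make the assumptions of [1] for every $g$.

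**A-1.** The ratios $S_g/N$ and $K_g/N$ stay bounded and bounded away from zero.

**A-2.** The norms $\|R_g\|$ and $\|\bar S_g\|$ stay bounded.

**A-3.** The quantities $N^{-1}\operatorname{tr}R_g$ and $N^{-1}\operatorname{tr}\bar S_g$ stay bounded away from zero.

It follows that $\sigma_{gj}\le C$ and $\epsilon\le d_g\le C$. Hence $A_g\succeq\epsilon R_g^3$, and Jensen's inequality gives $\langle A_g\rangle\ge\epsilon$.

### A. A Weighted Resolvent

For $t\in[0,1]$, set

$$
r_g=1+t\bar p_g,\qquad Q=Q(t)=\Big(\alpha I+\sum_g\frac{M_g}{r_g}\Big)^{-1}.\tag{5}
$$

A dot denotes the derivative at $t=0$. Since $Q(0)=K\hat V$ and $\dot Q=Q(0)\big(\sum_g\bar p_gM_g\big)Q(0)$,

$$
\frac1K\mathbf h_{k,g}^H\dot Q\mathbf h_{k,g}=\sum_{l,i}\bar p_i|\mathbf h_{k,g}^H\hat V\hat{\mathbf h}_{l,i}|^2,\qquad \langle\dot Q\rangle=\sum_{l,i}\bar p_i\|\hat V\hat{\mathbf h}_{l,i}\|^2.\tag{6}
$$

These are the total received power and the power normalization, with the powers averaged within groups. It is therefore enough to study $Q(t)$. The following lemma is applied once to the users and once to the scatterers.

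**Lemma 1.** Let $\boldsymbol\omega_j\sim\mathcal{CN}(0,I/K)$ be $O(N)$ independent vectors, each of dimension $O(N)$. Fix a $\sigma$-field independent of this family, and call a matrix *admissible* if it is tame and measurable with respect to that field. Let $\mathbf y_j=Y_j\boldsymbol\omega_j\in\mathbb C^N$, with $Y_j$ admissible. Let $M\succeq\alpha I$, $b_j\ge1$ and $\ell_j\ge0$ be deterministic, and put

$$
\Gamma=\Big(M+\sum_j\frac{\mathbf y_j\mathbf y_j^H}{b_j}\Big)^{-1},\qquad \Gamma^\circ=\Big(M+\frac1K\sum_j\frac{Y_jY_j^H}{b_j+\ell_j}\Big)^{-1}.
$$

Suppose that $\langle Y_j^H\Gamma Y_j\rangle\simeq\ell_j$ for all $j$. Then, for admissible $U$ and $X$, and $\mathbf u=X\boldsymbol\omega_j$,

$$
\mathbf y_j^H\Gamma\mathbf u\simeq\frac{b_j\langle Y_j^H\Gamma X\rangle}{b_j+\ell_j},\tag{7a}
$$

$$
\mathbf u^H\Gamma\mathbf u\simeq\langle X^H\Gamma X\rangle-\frac{|\langle Y_j^H\Gamma X\rangle|^2}{b_j+\ell_j},\tag{7b}
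$$

$$
\langle U\Gamma\rangle\simeq\langle U\Gamma^\circ\rangle.\tag{7c}
$$

*Proof:* See Appendix A.

### B. Deterministic Equivalents of the Resolvent

For $\mathbf v=(x_1,\dots,x_G,e_1,\dots,e_G)\in(0,\infty)^{2G}$, define

$$
\begin{aligned}
T&=\Big(\alpha I+\sum_g\Big[\frac1K\sum_j\frac{\sigma_{gj}A_g}{x_g+\sigma_{gj}e_g}+\frac{B_g}{x_g}\Big]\Big)^{-1},\qquad q_g=\langle F_gR_gT\rangle,\\
m_g&=\frac1K\sum_j\frac{x_g\sigma_{gj}e_g}{x_g+\sigma_{gj}e_g}+\langle B_gT\rangle,\qquad h_g=\frac1K\sum_j\frac{x_g\sigma_{gj}q_g}{x_g+\sigma_{gj}e_g},\\
a_g&=\frac1K\sum_j\Big[\sigma_{gj}\langle R_gT\rangle-\frac{\sigma_{gj}^2q_g^2}{x_g+\sigma_{gj}e_g}\Big].
\end{aligned}\tag{8}
$$

Write $\mathbf v=f(\mathbf v)$ for the system

$$
x_g=\frac{r_g+m_g}{c_g},\qquad e_g=\langle A_gT\rangle,\qquad 1\le g\le G.\tag{9}
$$

**Lemma 2.** For each $t\in[0,1]$, system (9) has a unique positive solution $\mathbf v(t)$. Moreover:

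1. The solution stays in a fixed compact subset of $(0,\infty)^{2G}$, and its first two derivatives in $t$ are bounded.
2. The Jacobian $D$ of $f$ at the solution has nonnegative entries, and $\|D^n\|\le C(1-\epsilon)^n$.
3. If $\tilde{\mathbf v}$ is positive and $\tilde{\mathbf v}=f(\tilde{\mathbf v})+O(N^{-1/2})$, then $\tilde{\mathbf v}=\mathbf v(t)+O(N^{-1/2})$.

*Proof:* See Appendix B.

Unless stated otherwise, the quantities (8) are evaluated at $\mathbf v(t)$. Put

$$
\theta_g=\frac{h_g}{r_g+m_g},\qquad\psi_g=a_g-\frac{h_g^2}{r_g+m_g}.\tag{10}
$$

**Theorem 1.** Under A-1 to A-3, for $t\in[0,1]$ and deterministic $U$ of bounded norm,

$$
\langle UQ\rangle\simeq\langle UT\rangle,\quad\langle\Phi_gQ\rangle\simeq m_g,\quad\frac1K\mathbf h_{k,g}^HQ\mathbf h_{k,g}\simeq\psi_g,\quad\frac1K\mathbf h_{k,g}^HQ\hat{\mathbf h}_{k,g}\simeq r_g\theta_g.\tag{11}
$$

*Proof:* See Appendix C.

For the rest of this section, $t=0$. Let

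$$
\mu_g=\frac1K\sum_j\frac{\sigma_{gj}}{(x_g+\sigma_{gj}e_g)^2},\qquad\nu_g=\frac1K\sum_j\frac{\sigma_{gj}^2}{(x_g+\sigma_{gj}e_g)^2}.
$$

Differentiating (8) gives

$$
\begin{aligned}
\dot T&=T\sum_g\big[(\mu_g\dot x_g+\nu_g\dot e_g)A_g+x_g^{-2}\dot x_gB_g\big]\,T,\\
\dot m_g&=\nu_ge_g^2\dot x_g+\mu_gx_g^2\dot e_g+\langle B_g\dot T\rangle,
\end{aligned}\tag{12}
$$

and differentiating (9) gives

$$
\dot x_g=\frac{\bar p_g+\dot m_g}{c_g},\qquad\dot e_g=\langle A_g\dot T\rangle.\tag{13}
$$

Together these form a linear system for $\dot{\mathbf v}$, with the invertible $2G\times2G$ matrix $I-D$. Finally, set $\lambda_{gj}=(x_g\theta_g+\sigma_{gj}q_g)/(x_g+\sigma_{gj}e_g)$ and

$$
\Upsilon_g=\theta_g^2\langle B_g\dot T\rangle+\frac1K\sum_j\Big[\sigma_{gj}\big\langle(I-\lambda_{gj}F_g)^2R_g\dot T\big\rangle+(\lambda_{gj}-\theta_g)^2\dot x_g\Big].\tag{14}
$$

**Theorem 2.** Under A-1 to A-3, the three differences

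$$
\langle\dot Q\rangle-\langle\dot T\rangle,\qquad\langle\Phi_g\dot Q\rangle-\dot m_g,\qquad\frac1K\mathbf h_{k,g}^H\dot Q\mathbf h_{k,g}-(\bar p_g\theta_g^2+\Upsilon_g)
$$

are $O_*(N^{-1/4})$. Moreover, $\Upsilon_g\ge0$ and $\langle\dot T\rangle\ge\epsilon$.

*Proof:* See Appendix D.

### C. Deterministic Approximation of the SINR

**Theorem 3.** Assume A-1 to A-3, let $\alpha>0$, and define

$$
\gamma^\star_{k,g}=\frac{p_{k,g}\,\theta_g^2}{\Upsilon_g+\langle\dot T\rangle/\rho}.\tag{15}
$$

For every power allocation,

$$
|\gamma_{k,g}-\gamma^\star_{k,g}|\le C\,p_{k,g}\Big(N^{-1/4}+\frac{p_{k,g}}N\Big).\tag{16}
$$

In particular, $\gamma_{k,g}-\gamma_{k,g}^\star\to0$ if $p_{k,g}$ is bounded, and even if $p_{k,g}=o(N^{1/4})$.

*Proof:* See Appendix E.

**Corollary 1.** The bound (16) also holds for $|\log(1+\gamma_{k,g})-\log(1+\gamma^\star_{k,g})|$.

*Proof:* The function $\log(1+x)$ is Lipschitz on $[0,\infty)$.

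*Remark 1:* No condition on the powers is stated in [1]. Its proof takes limits of the terms of (4) separately, which presupposes that $p_{k,g}$ is bounded in our normalization. Theorem 3 covers this case with no restriction on the other users. Since (4) is deterministic, the almost sure convergence asserted in [1] is ordinary convergence.

### D. The Original Formula and the Rayleigh Product Channel

The approximation printed in [1, Theorem 3] is

$$
\gamma^o_{k,g}=\frac{p_{k,g}\,\theta_g^2}{\Upsilon^o_{k,g}+\xi^o(I,I)/\rho}.
$$

The definitions of $\Upsilon^o_{k,g}$, $\xi^o$ and an auxiliary quantity $\chi^o_g$ are recalled in Appendix F.

**Proposition 1.** At $t=0$, system (9) is the fixed point system of [1], and $T,m_g,h_g$ are its $\bar{\mathbf T},m_g,h_g$. Up to errors $O(1/N)$,

$$
\chi_g^o=\dot m_g,\qquad\xi^o(I,I)=\langle\dot T\rangle,\qquad\Upsilon^o_{k,g}=\Upsilon_g-\Delta_g,
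$$

where

$$
\Delta_g=\frac1K\sum_j\sigma_{gj}\Big\langle\Big[(I-\lambda_{gj}F_g)^2-\frac{x_g^2(I-\theta_gF_g)^2}{(x_g+\sigma_{gj}e_g)^2}\Big]R_g\dot T\Big\rangle.\tag{17}
$$

*Proof:* See Appendix F.

In other words, the printed formula omits the second term of

$$
I-\lambda_{gj}F_g=\frac{x_g(I-\theta_gF_g)}{x_g+\sigma_{gj}e_g}+\frac{\sigma_{gj}(e_gI-q_gF_g)}{x_g+\sigma_{gj}e_g}.\tag{18}
$$

**Corollary 2.** If $p_{k,g}$ is bounded and $\Delta_g\to0$, then [1, Theorem 3] holds as printed. We have $\Delta_g=0$ whenever the nonzero eigenvalues of $R_g$ are all equal, as they are for the Rayleigh product (multi-keyhole) channel.

*Proof:* The first claim follows from Theorem 3 and Proposition 1, because the denominator of (15) is bounded below. For the second, $F_gR_g=\varphi R_g$ for a scalar $\varphi$. Hence $e_g=\varphi q_g$ and $(e_gI-q_gF_g)R_g=0$, and (18) gives $\Delta_g=0$.

*Remark 2:* The omission arises in [1, Appendix D], in the terms called $T_4$ and $T_5$. A column $\mathbf z$ of $Z_g$ enters the resolvent through $F_g\mathbf z$. Removing it rescales the action of the resolvent on $F_g\mathbf z$ by a scalar. In [1] the same rule is also applied to $\mathbf z$, which need not be parallel to $F_g\mathbf z$.

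## IV. A Counterexample to the Uncorrected Formula

Take $G=1$, $N=K=S_1$ even, $\bar S_1=I$, $\tau=1$ and equal powers, and drop the group index. Let $R$ have the eigenvalues $1$ and $3$, each with multiplicity $N/2$. The corresponding eigenvalues of $F$ are $1/2$ and $3/4$. Assumptions A-1 to A-3 hold, all $\sigma_j=1$, and $\theta>0$. None of $\theta,\Upsilon,\langle\dot T\rangle,\Delta$ depends on $N$.

We determine the sign of $\Delta$ for large $\alpha$. Since $x\ge1$, the matrix $T^{-1}-\alpha I$ stays bounded as $\alpha\to\infty$. Therefore

$$
\alpha T\to I,\quad\alpha e\to\langle F^2R\rangle,\quad\alpha q\to\langle FR\rangle,\quad x,\mu,\nu\to1,\quad\theta,\lambda_j\to0.
$$

By (12) and (13), $(\dot x,\dot e)\to(1,0)$ and $\alpha^2\dot T\to A+B=FR$. Factoring the difference of squares in (17) and using (18), we obtain

$$
\alpha^3\Delta\to2\big[\langle F^2R\rangle\langle FR^2\rangle-\langle FR\rangle\langle F^2R^2\rangle\big]
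=2\Big[\frac{31}{32}\cdot\frac{29}8-\frac{11}8\cdot\frac{85}{32}\Big]=-\frac9{32}.
$$

Now fix $\alpha$ so large that $\Delta<0$, and let $N\to\infty$. By Theorem 3 and Proposition 1,

$$
\lim\gamma_k=\frac{\theta^2}{\Upsilon+\langle\dot T\rangle/\rho}>\frac{\theta^2}{\Upsilon-\Delta+\langle\dot T\rangle/\rho}=\lim\gamma^o_k .
$$

Thus the correction is necessary.

## V. Conclusion

The SINR of RZF over double scattering channels is determined by one weighted resolvent and its first derivative. This reduces the analysis to a leave-one-out lemma, a contraction and a finite difference. The resulting formula agrees with that of [1] for multi-keyhole channels and corrects its interference term for general antenna correlation.

## Appendix A: Proof of Lemma 1

We use three standard facts.

**(F1)** If $W$ has independent $\mathcal{CN}(0,1)$ entries and dimensions $O(N)$, then $\mathbb P\{\|W\|>C(\sqrt N+s)\}\le2e^{-s^2}$ for $s>0$ [13, Theorem 4.4.5]. So $W/\sqrt N$ is tame, and hence so are $Z_g$, $\Phi_g$, $M_g$ and $\mathbf h_{k,g}/\sqrt K$.

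**(F2)** For $\mathbf w\sim\mathcal{CN}(0,I)$, deterministic $X$ and $n\ge2$, we have $\mathbb E|\mathbf w^HX\mathbf w-\operatorname{tr}X|^n\le C_n(\operatorname{tr}XX^H)^{n/2}$ [14, Lemma B.26]. By conditioning, $\boldsymbol\omega_j^HX\boldsymbol\omega_j\simeq\langle X\rangle$ for every tame $X$ independent of $\boldsymbol\omega_j$.

**(F3)** Let a tame matrix $X$ be a function of $O(N)$ independent vectors. If changing any one of them changes $X$ by a matrix of bounded rank, then $\langle X\rangle\simeq\mathbb E\langle X\rangle$.

To prove (F3), reveal the vectors one at a time. The $j$th martingale difference $\delta_j$ of $\langle X\rangle$ is a conditional expectation of $\langle X-X^{(j)}\rangle$, where $X^{(j)}$ has the $j$th vector resampled. The rank bound gives $\|\delta_j\|_{L^n}\le C_n/N$. Burkholder's inequality [14, Lemma 2.12] then gives, for $n\ge2$,

$$
\Big\|\sum_j\delta_j\Big\|_{L^n}\le C_n\Big(\sum_j\|\delta_j\|_{L^n}^2\Big)^{1/2}\le C_nN^{-1/2}.
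$$

We turn to the lemma. Let $\Gamma_j$ be $\Gamma$ with the $j$th term of the sum omitted. The Sherman–Morrison formula reads

$$
\Gamma=\Gamma_j-\frac{\Gamma_j\mathbf y_j\mathbf y_j^H\Gamma_j}{b_j+\mathbf y_j^H\Gamma_j\mathbf y_j}.\tag{19}
$$

The difference $\Gamma_j-\Gamma$ has rank at most one and norm at most $1/\alpha$. With (F2), this gives, for admissible $X$ and $X'$,

$$
(X'\boldsymbol\omega_j)^H\Gamma_j(X\boldsymbol\omega_j)\simeq\langle X'^H\Gamma_jX\rangle\simeq\langle X'^H\Gamma X\rangle.
$$

In particular, $\mathbf y_j^H\Gamma_j\mathbf y_j\simeq\ell_j$. Substituting these relations into (19) proves (7a) and (7b), since all denominators are at least $1$.

Next, the identity $\Gamma^\circ-\Gamma=\Gamma^\circ(\Gamma^{-1}-(\Gamma^\circ)^{-1})\Gamma$ gives

$$
\langle U(\Gamma^\circ-\Gamma)\rangle=\frac1K\sum_j\Big[\frac{\mathbf y_j^H\Gamma U\Gamma^\circ\mathbf y_j}{b_j}-\frac{\langle Y_j^H\Gamma U\Gamma^\circ Y_j\rangle}{b_j+\ell_j}\Big].
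$$

Each bracket is $\simeq0$, by (7a) with the admissible matrix $X=U\Gamma^\circ Y_j$. This proves (7c). ∎

## Appendix B: Proof of Lemma 2

*An invariant box.* Denote the right sides of (9) by $f_g^x$ and $f_g^e$. For every positive $\mathbf v$ we have $T\preceq I/\alpha$, so $f^x_g\ge1$ and $f_g^e\le C_1$. If all $x_g\ge1/2$ and all $e_g\le2C_1$, then also $T\succeq\epsilon I$ and $m_g\le d_ge_g+\langle B_g\rangle/\alpha$. In that case $f_g^x\le C_2$ and $f^e_g\ge\epsilon_1>0$. Hence $f$ maps

$$
\mathcal B=[1/2,\,2C_2]^G\times[\epsilon_1/2,\,2C_1]^G
$$

into itself. The same bounds, in the same order, show that $\mathcal B$ contains every positive solution and, for large $N$, every $\tilde{\mathbf v}$ as in part 3. On $\mathcal B$, the functions (8) have bounded derivatives of every fixed order.

*Contraction.* Formulas (12) give the differentials of $T$ and $m_g$ at any $\mathbf v\in\mathcal B$, in any direction $\dot{\mathbf v}$. A nonnegative direction gives $\dot T\succeq0$ and $\dot m_g\ge0$. Hence the Jacobian $D(\mathbf v)$ of $f$ is nonnegative.

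The direction $\dot{\mathbf v}=\mathbf v$ gives $\dot T=T-\alpha T^2$ and $\dot m_g=m_g-\alpha\langle B_gT^2\rangle$. The entries of $f(\mathbf v)-D(\mathbf v)\mathbf v$ are therefore

$$
\frac{r_g+\alpha\langle B_gT^2\rangle}{c_g}\qquad\text{and}\qquad\alpha\langle A_gT^2\rangle.
$$

On $\mathcal B$ these are bounded away from zero, while $f$ is bounded. So, entrywise,

$$
D(\mathbf v)\mathbf v\le(1-\epsilon)f(\mathbf v).\tag{20}
$$

The map $\log\mathbf v\mapsto\log f(\mathbf v)$ has the nonnegative Jacobian $(D_{ij}v_j/f_i)$, whose row sums are at most $1-\epsilon$ by (20). It is thus a contraction of the box $\log\mathcal B$ in the maximum norm. Banach's theorem gives existence and uniqueness. Part 3 follows from

$$
\|\log\tilde{\mathbf v}-\log\mathbf v(t)\|_\infty\le\epsilon^{-1}\|\log\tilde{\mathbf v}-\log f(\tilde{\mathbf v})\|_\infty .
$$

*Derivatives.* At the solution, (20) gives $D^n\mathbf v\le(1-\epsilon)^n\mathbf v$, which proves part 2. Thus $(I-D)^{-1}=\sum_nD^n$ is bounded, and $\mathbf v(t)$ is smooth by the implicit function theorem. The parameter $t$ enters $f$ only through the additive term $t\mathbf p$, where $\mathbf p=(\bar p_1/c_1,\dots,\bar p_G/c_G,0,\dots,0)$. Hence

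$$
\mathbf v'=(I-D)^{-1}\mathbf p,\qquad\mathbf v''=(I-D)^{-1}\,\partial_{\mathbf v}^2f[\mathbf v',\mathbf v'],\tag{21}
$$

and both are bounded. ∎

## Appendix C: Proof of Theorem 1

Define, in this order,

$$
\tilde m_g=\mathbb E\langle\Phi_gQ\rangle,\quad\tilde x_g=\frac{r_g+\tilde m_g}{c_g},\quad\tilde Q=\Big(\alpha I+\sum_g\frac{\Phi_g}{\tilde x_g}\Big)^{-1},\quad\tilde e_g=\mathbb E\langle A_g\tilde Q\rangle.
$$

Changing one column of some $W_i$, or one pair $(\mathbf w_{l,i},\mathbf n_{l,i})$, changes $Z_i$ and the matrix $[\hat{\mathbf h}_{1,i},\dots,\hat{\mathbf h}_{K_i,i}]$ by rank at most one. It therefore changes each of $\Phi_g$, $Q$ and $\tilde Q$ by rank at most two. By (F3),

$$
\langle\Phi_gQ\rangle\simeq\tilde m_g,\qquad\langle A_g\tilde Q\rangle\simeq\tilde e_g.\tag{22}
$$

This verifies the hypothesis of Lemma 1 in each of the following settings. Here $\mathbf z_{gj}$ is the $j$th column of $Z_g$.

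| | Users $(k,g)$ | Scatterers $(g,j)$ |
|---|---|---|
| $\sigma$-field | generated by $W_1,\dots,W_G$ | trivial |
| $\sqrt K\,\boldsymbol\omega$ | $\mathbf w_{k,g}$ stacked on $\mathbf n_{k,g}$ | column $j$ of $W_g$ |
| $Y$ | $F_g[Z_g,\sqrt\tau I]$ | $\sqrt{\sigma_{gj}}\,F_gR_g^{1/2}$ |
| $X$ | $[Z_g,0]$ | $\sqrt{\sigma_{gj}}\,R_g^{1/2}$ |
| $\mathbf y,\ \mathbf u$ | $\hat{\mathbf h}_{k,g}/\sqrt K,\ \mathbf h_{k,g}/\sqrt K$ | $F_g\mathbf z_{gj},\ \mathbf z_{gj}$ |
| $M$ | $\alpha I$ | $\alpha I+\sum_gB_g/\tilde x_g$ |
| $b,\ \ell$ | $r_g,\ \tilde m_g$ | $\tilde x_g,\ \sigma_{gj}\tilde e_g$ |
| $\Gamma,\ \Gamma^\circ$ | $Q,\ \tilde Q$ | $\tilde Q,\ T(\tilde{\mathbf v})$ |

In the last entry, $\tilde{\mathbf v}=(\tilde x_1,\dots,\tilde x_G,\tilde e_1,\dots,\tilde e_G)$. For deterministic $U$ of bounded norm, two applications of (7c) give

$$
\langle UQ\rangle\simeq\langle U\tilde Q\rangle\simeq\langle UT(\tilde{\mathbf v})\rangle.\tag{23}
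$$

In each line below, the first step is (7c) for the users. The second is (7a) or (7b) for the scatterers, followed by (22) or (23); in the first line, (7a) is used with $X=Y$.

$$
\begin{aligned}
\langle\Phi_gQ\rangle&\simeq\frac1K\sum_j\mathbf z_{gj}^HF_g\tilde QF_g\mathbf z_{gj}+\langle B_g\tilde Q\rangle\simeq m_g(\tilde{\mathbf v}),\\
\langle Z_gZ_g^HF_gQ\rangle&\simeq\frac1K\sum_j\mathbf z_{gj}^HF_g\tilde Q\mathbf z_{gj}\simeq h_g(\tilde{\mathbf v}),\\
\langle Z_gZ_g^HQ\rangle&\simeq\frac1K\sum_j\mathbf z_{gj}^H\tilde Q\mathbf z_{gj}\simeq a_g(\tilde{\mathbf v}).
\end{aligned}\tag{24}
$$

Take expectations in the first line of (24), and in (23) with $U=A_g$. The result is $\tilde{\mathbf v}=f(\tilde{\mathbf v})+O(N^{-1/2})$. By Lemma 2, and because the functions (8) are Lipschitz on $\mathcal B$, we may replace $\tilde{\mathbf v}$ by $\mathbf v(t)$ in (23) and (24). This proves the first two relations in (11), and it gives $\tilde m_g\simeq m_g$.

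In the user setting, the last two lines of (24) say that $\langle Y^HQX\rangle\simeq h_g$ and $\langle X^HQX\rangle\simeq a_g$. So (7b) and the complex conjugate of (7a) give the last two relations in (11). ∎

## Appendix D: Proof of Theorem 2

*Differentiating Theorem 1.* Let $\eta(t)$ be the difference of the two sides in one of the first three relations of (11), with $U=I$. By (5), $\sup_t\|Q''(t)\|\le C(1+\sum_g\|M_g\|)^2$. By Lemma 2, the deterministic side has a bounded second derivative. So $\sup_t|\eta''(t)|$ is tame, and Taylor's formula with $s=N^{-1/4}$ gives

$$
|\dot\eta|\le\frac{|\eta(s)|+|\eta(0)|}{s}+\frac s2\sup_t|\eta''(t)|=O_*(N^{-1/4}).
$$

*Computing $\dot\psi_g$.* Drop the index $g$. For real variables $\vartheta,l_1,\dots,l_S$, let

$$
\Psi(\vartheta,l,t)=\vartheta^2\big(r+\langle BT\rangle\big)+\frac1K\sum_j\Big[\sigma_j\big\langle(I-l_jF)^2RT\big\rangle+(l_j-\vartheta)^2x\Big].
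$$

Since $\langle(I-l_jF)^2RT\rangle=\langle RT\rangle-2l_jq+l_j^2e$, the minimum over $l$ is attained at $l_j=(x\vartheta+\sigma_jq)/(x+\sigma_je)$. By (8), its value is $a-2\vartheta h+\vartheta^2(r+m)$. This is smallest at $\vartheta=\theta$, where it equals $\psi$.

Thus $\psi(t)=\min\Psi(\cdot,\cdot,t)$. The minimizer is smooth in $t$, and the gradient in $(\vartheta,l)$ vanishes there. By the chain rule and (14),

$$
\dot\psi=\partial_t\Psi(\theta,\lambda,0)=\bar p\,\theta^2+\Upsilon .
$$

*Positivity.* By (21) and the nonnegativity of $D$, we have $\dot{\mathbf v}\ge\mathbf p$ entrywise. Hence (12) gives $\dot T\succeq\sum_g\mu_g\bar p_gTA_gT\succeq0$, and every term of (14) is nonnegative. Finally, $\langle\dot T\rangle\ge\epsilon$, because $\max_g\bar p_g\ge1$, $\mu_g\ge\epsilon$, $T\succeq\epsilon I$ and $\langle A_g\rangle\ge\epsilon$. ∎

## Appendix E: Proof of Theorem 3

Put $\zeta=\mathbf h_{k,g}^H\hat V\hat{\mathbf h}_{k,g}$. Theorem 1 at $t=0$ gives $\zeta\simeq\theta_g$. Hence $|\mathbb E\zeta|^2$ and $\mathbb E|\zeta|^2$ both equal $\theta_g^2+O(N^{-1/2})$, and $\operatorname{var}\zeta=O(1/N)$.

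Users in the same group are exchangeable, so $\mathbb E\|\hat V\hat{\mathbf h}_{l,i}\|^2$ does not depend on $l$. By (6) and Theorem 2,

$$
\Theta=\mathbb E\langle\dot Q\rangle=\langle\dot T\rangle+O(N^{-1/4}).
$$

Likewise, $\iota_i=\mathbb E|\mathbf h_{k,g}^H\hat V\hat{\mathbf h}_{l,i}|^2$ does not depend on $l$, provided that $(l,i)\ne(k,g)$. Since $QM_gQ\preceq Q\preceq I/\alpha$ at $t=0$,

$$
(K_g-1)\iota_g\le\frac1K\mathbb E\,\mathbf h_{k,g}^HQM_gQ\mathbf h_{k,g}\le\frac{d_g\langle R_g\rangle}{\alpha},
$$

so $\iota_g=O(1/N)$. Using (6) and Theorem 2 again,

$$
\mathcal I_{k,g}=\frac1K\mathbb E\,\mathbf h_{k,g}^H\dot Q\mathbf h_{k,g}-\bar p_g\mathbb E|\zeta|^2+(\bar p_g-p_{k,g})\iota_g=\Upsilon_g+O\Big(N^{-1/4}+\frac{p_{k,g}}N\Big).
$$

The denominators of (4) and (15) therefore differ by $O(N^{-1/4}+p_{k,g}/N)$. Both are bounded away from zero, because their terms are nonnegative and $\Theta,\langle\dot T\rangle\ge\epsilon$. The numerators differ by $O(p_{k,g}N^{-1/2})$, and $\theta_g$ is bounded. This proves (16). ∎

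## Appendix F: Proof of Proposition 1

### A. The definitions of [1]

The symbols of [1], on the left, correspond to ours as follows:

$$
d_g\mathbf R_{BS_g}\mathbf Q_g=F_g,\quad d_g^2\bar{\mathbf D}_g=A_g,\quad\tau d_g^2\tilde{\mathbf D}_g=B_g,\quad c_g\bar m_g=\frac1{x_g},\quad\bar s_{g,j}\delta_g(X)=\sigma_{gj}\langle XT\rangle.
$$

These substitutions turn its fixed point system into (9) at $t=0$, and its $\bar{\mathbf T},m_g,h_g$ into $T,m_g,h_g$. In particular, Lemma 2 and Theorem 1 contain [1, Theorem 1].

The function $u_g'(X,L)$ of [1] is $S_g^{-1}\operatorname{tr}(X\mathcal T[L])$, where $\mathcal T[L]$ solves

$$
\mathcal T[L]=T\Big(L+\sum_i\nu_i\langle A_i\mathcal T[L]\rangle A_i\Big)T.\tag{25}
$$

Let $\Lambda$ be the symmetric matrix with entries $\langle A_gTA_iT\rangle$. By (12), $\Lambda\operatorname{diag}(\nu)$ is a principal submatrix of $D$. By part 2 of Lemma 2, equation (25) therefore has a unique solution, and $\|\mathcal T[L]\|\le C\|L\|$. Solving it gives

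$$
\langle X\mathcal T[L]\rangle=\langle XTLT\rangle+\sum_{g,i}\langle XTA_gT\rangle\big[(\operatorname{diag}(\nu)^{-1}-\Lambda)^{-1}\big]_{gi}\langle LTA_iT\rangle,
$$

which is symmetric in $X$ and $L$.

Put $L_i=x_i^2\mu_iA_i+B_i$. Using this symmetry, the definitions in [1, Theorem 2] become

$$
\begin{aligned}
\tilde\beta_i(X,Y)&=\langle XY\mathcal T[L_i]\rangle,\\
\bar\beta_{g,i}(X,Y)&=x_g^2\mu_g\langle XR_gY\mathcal T[L_i]\rangle+\mathbf 1_{g=i}\,x_g^2\nu_g\langle XR_gF_gT\rangle\langle F_gR_gYT\rangle+O(1/N).
\end{aligned}\tag{26}
$$

The remainder accounts for the diagonal that [1] excludes from a double sum when $g=i$. It consists of $O(N)$ terms of size $O(N^{-2})$.

With $\pi_i=(\bar p_i+\chi^o_i)/(c_ix_i^2)$, the remaining definitions in [1] are

$$
\kappa_g^o=\sum_i\pi_i\bar\beta_{g,i},\qquad\xi^o=\sum_i\pi_i\tilde\beta_i,\qquad\chi_g^o=\kappa_g^o(F_g,F_g)+\tau\xi^o(F_g,F_g),\tag{27}
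$$

$$
\Upsilon_{k,g}^o=\kappa_g^o(I,I)-2\theta_g\kappa_g^o(F_g,I)+\theta_g^2\chi_g^o.\tag{28}
$$

The last equation in (27) is the linear system $\boldsymbol\chi^o=\bar J(\bar{\mathbf p}+\boldsymbol\chi^o)$ of [1, Theorem 2]. Its matrix $\bar J$ does not depend on $\bar{\mathbf p}=(\bar p_g)$.

### B. Evaluation

First omit the remainder in (26). Comparing (12) and (13) with (25) shows that $\dot T=\sum_ix_i^{-2}\dot x_i\mathcal T[L_i]$. Try $\chi_i^o=\dot m_i$. Then $\pi_i=x_i^{-2}\dot x_i$, so

$$
\xi^o(X,Y)=\langle XY\dot T\rangle,\qquad\kappa_g^o(X,Y)=x_g^2\mu_g\langle XR_gY\dot T\rangle+\nu_g\dot x_g\langle XR_gF_gT\rangle\langle F_gR_gYT\rangle.
$$

The last equation in (27) is now the second equation in (12), so the trial value solves the system.

This calculation is valid for every $\bar{\mathbf p}\in\mathbb R^G$, with $\dot{\mathbf m}$ defined by (12) and (13). It shows that $(I-\bar J)(\bar{\mathbf p}+\dot{\mathbf m})=\bar{\mathbf p}$, and $\|\dot{\mathbf m}\|\le C\|\bar{\mathbf p}\|$ by Lemma 2. Hence $I-\bar J$ has a bounded inverse. The solution is therefore unique, and restoring the remainder changes (27) and (28) by $O(1/N)$.

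Substituting into (28) gives

$$
\Upsilon^o_{k,g}=\theta_g^2\langle B_g\dot T\rangle+x_g^2\mu_g\big\langle(I-\theta_gF_g)^2R_g\dot T\big\rangle+\nu_g(q_g-\theta_ge_g)^2\dot x_g+O(1/N).
$$

Since $K^{-1}\sum_j(\lambda_{gj}-\theta_g)^2=\nu_g(q_g-\theta_ge_g)^2$, subtracting this from (14) leaves $\Delta_g+O(1/N)$. ∎

Finally, we recover [1, Theorem 2]. It concerns $\chi_g=\langle\Phi_gQM_PQ\rangle$ at $t=0$, where $M_P=K^{-1}\sum_{l,i}p_{l,i}\hat{\mathbf h}_{l,i}\hat{\mathbf h}_{l,i}^H$. For bounded powers, (F3) gives $\chi_g\simeq\mathbb E\chi_g$, and exchangeability gives $\mathbb E\chi_g=\mathbb E\langle\Phi_g\dot Q\rangle$. By Theorem 2 and Proposition 1, $\chi_g-\chi^o_g\to0$ almost surely.
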